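\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\codim}{codim}

\title[Complex tori in symplectic manifolds]{Complex tori in irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complex torus in an irreducible holomorphic symplectic manifold of dimension $2n$ has dimension at most $n$, and that a submanifold with trivial first Chern class can exceed this bound only if it has an absolutely trianalytic factor.
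\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold $X$ is irreducible holomorphic symplectic (IHS) if it is simply connected and $H^{2,0}(X)$ is spanned by a symplectic form $\sigma$. Together with complex tori and Calabi--Yau manifolds, these are the building blocks of compact K\"ahler manifolds with $c_1=0$ \cite{Bea}. Much of their geometry is governed by the tori they contain. If $\dim X=2n$, the smooth fibres of a non-trivial fibration of a projective $X$ are lagrangian tori, of dimension $n$ \cite{Mat}. Conversely, every lagrangian torus is a fibre of a meromorphic lagrangian fibration \cite{GLR,HW}.

This raises the question of whether $X$ can contain a torus of dimension greater than $n$. Linear algebra excludes this for tori on which $\sigma$ vanishes, but there are tori on which $\sigma$ is even non-degenerate (see Section~\ref{sec:examples}).

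As far as we know the question has remained open, although two classes of tori related to it have been considered. Amerik and Campana ask whether a non-uniruled algebraically coisotropic submanifold of a projective IHS manifold is lagrangian \cite[Question 1.4]{AC}. For algebraically coisotropic tori this is the question above. The second class comes from the hyperk\"ahler metrics of $X$.

\begin{defin}
Let $(I,J,K)$ be the complex structures of a hyperk\"ahler metric on $X=(X,I)$. A subvariety is \textnormal{trianalytic} if its tangent spaces at smooth points are invariant under $I,J,K$. It is \textnormal{absolutely trianalytic} if this holds for the hyperk\"ahler metric in every K\"ahler class of $X$.
\end{defin}

Soldatenkov and Verbitsky \cite{SV} bound the dimension of an absolutely trianalytic torus from below in terms of $b_2(X)$. Such tori do not exist in the known deformation types \cite{VerHilb,SV,Kur}.

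\medskip

Our main result answers the question for all tori and all IHS manifolds. No assumption is made on projectivity, Betti numbers or deformation type.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $X$ be an IHS manifold of dimension $2n$, let $A$ be a compact complex torus and let $f\colon A\to X$ be a holomorphic map. Then $\dim f(A)\le n$.
\end{thm}

\begin{rmk}
The bound is attained for every $n$. It fails for meromorphic maps and for singular symplectic varieties, since a generalised Kummer manifold is bimeromorphic to a finite quotient of a torus of dimension $2n$.
\end{rmk}

The same proof shows that the flat factor of a trianalytic subvariety $Y\subset X$ has dimension at most $\codim Y$ (Corollary~\ref{cor:trianalytic}). This applies to the fixed loci of finite groups of symplectic automorphisms. It also shows that a submanifold with $c_1=0$ and dimension greater than $n$ has an IHS factor with absolutely trianalytic image (Corollary~\ref{cor:ktrivial}).

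The argument is differential geometric. If $\dim f(A)>n$, then $A$ has a linear foliation whose leaves are flat and quaternionic in $X$. Along these leaves the curvature of $X$ takes values in $\mathfrak{sp}(r)$, where $r$ is smaller than the quaternionic dimension of the leaves. We apply to it the relation $S^{r+1}=0$ in the classical chiral ring of $Sp(r)$, which was conjectured in \cite{CDSW} and proved by Witten \cite{Wit}. This leads to a direction $w$ such that the contraction of the curvature with $w$ is parallel along the leaves, and an algebraic identity shows that the contraction vanishes. We then contradict the non-vanishing of the simplest Rozansky--Witten class, due to Hitchin and Sawon \cite{HS}.

\subsection{Notation}
Throughout, $X$ is an IHS manifold of dimension $2n$ with a hyperk\"ahler metric $g$ and Levi-Civita connection $\nabla$. Manifolds are connected, and dimensions are complex unless we write $\dim_\HH$. For $L=I,J,K$ we put $\omega_L=g(L\cdot,\cdot)$, and
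\[
\sigma=\omega_J+i\omega_K,\qquad \tau=\omega_K+i\omega_I .
\]
These are holomorphic symplectic forms for $I$ and $J$ respectively.

We denote by $E$ the complex vector bundle $(TX,I)$. On it $J$ is antilinear, $\sigma(Jx,Jy)=\overline{\sigma(x,y)}$, and the hermitian product is $\langle x,y\rangle=\sigma(x,Jy)$. Sums over the letters $a,b,c,d$ run over a unitary basis of a fibre of $E$. Thus
\begin{equation}\label{eq:basis}
y=\sum_a\sigma(y,Ja)\,a,\qquad \sum_a\sigma(x,a)\,\sigma(y,Ja)=\sigma(x,y).
\end{equation}
For a real tangent vector $x$ we write $x'$ and $x''$ for its components of type $(1,0)$ and $(0,1)$. The operators
\[
D_x=\nabla_{x'},\qquad \Db_x=\nabla_{(Jx)''}
\]
are both complex linear in $x\in E$. We use $x\mapsto (Jx)''$ to identify $(0,k)$-forms with sections of $\Lambda^kE^*$. Under this identification $\bar\sigma$ corresponds to $\sigma$.

\section{Preliminaries}

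\subsection{Examples}\label{sec:examples}
The following examples show that the bounds of Section~\ref{sec:consequences} are attained, and that the exception in Corollary~\ref{cor:ktrivial} occurs.

\subsubsection{Lagrangian tori}
Let $C_1,\dots,C_n$ be distinct smooth fibres of an elliptic K3 surface. Their product is a lagrangian torus in the Hilbert scheme of $n$ points of the surface.

\subsubsection{A symplectic torus}
Consider a smooth cubic fourfold of the form
\[
F(x_0,x_1,x_2)+G(x_3,x_4,x_5)=0 .
\]
Multiplying the last three coordinates by a primitive cube root of unity induces a symplectic automorphism of its variety of lines. The lines joining the plane cubics $F=0$ and $G=0$ form an abelian surface in the fixed locus (see \cite[Section 4]{Fu}). This is a symplectic torus in an IHS fourfold, and it is trianalytic for every invariant hyperk\"ahler metric.

\subsubsection{Large symplectic submanifolds}
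Let $X$ be a generalised Kummer manifold of dimension $2n$, with $n=2k-1\geq 3$. The closure of the locus of subschemes $\{\pm p_1,\dots,\pm p_k\}$ is a fixed component of the involution induced by $-1$. It is an absolutely trianalytic submanifold of dimension $n+1$ (see \cite[Section 6.3]{KV}), and its canonical bundle is trivial.

\subsection{Curvature}
Let $\Rm$ be the curvature of $E$, extended complex bilinearly. For $x,y,z,w\in E$ put
\[
R(x,y)=\Rm(x',(Jy)'')\in\mathfrak{sp}(E,\sigma),\qquad \rho(x,y,z,w)=\sigma(R(x,y)z,w).
\]
We recall some standard facts (see \cite{Sal,HS}). The curvature has type $(1,1)$. By the Bianchi identities, the tensor $\rho$ is totally symmetric, and $D\rho$ and $\Db\rho$ are totally symmetric in their five arguments. Since the curvature operators of real vectors are skew-hermitian and commute with $J$, we have
\begin{equation}\label{eq:real}
R(x,y)^*=-R(Jx,Jy),\qquad J\,R(x,y)=R(Jx,Jy)\,J .
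\end{equation}
In particular $\rho(Jx,Jy,Jz,Jw)=\overline{\rho(x,y,z,w)}$. We consider the cubic and quartic forms
\[
\beta_x=\rho(x,\cdot,\cdot,\cdot)\in\Sym^3E^*,\qquad B_{x,y}(z)=\sigma\big(R(x,z)z,\,R(y,z)z\big).
\]
Up to a constant, $B_{x,y}$ is the Poisson bracket of $\beta_x$ and $\beta_y$. The next lemma is a form of the Jacobi identity of Rozansky--Witten theory \cite{RW,Kap}.

\begin{lemma}\label{lemma:jacobi}
Let $H(x,y)=\nabla^2_{x',(Jy)''}\rho$. Then $H(x,y)-H(y,x)=6B_{x,y}$ as quartic forms.
\end{lemma}
\begin{proof}
The symmetry of $\Db\rho$ gives $H(x,y)(z,z,z,z)=H(x,z)(y,z,z,z)$. By the Ricci identity, this equals
\[
\big(\nabla^2_{(Jz)'',x'}\rho\big)(y,z,z,z)-\rho(R(x,z)y,z,z,z)-3\rho(y,z,z,R(x,z)z).
\]
The first two terms are symmetric in $x,y$, by the symmetry of $D\rho$ and of $\rho$. The last one is $3B_{x,y}(z)$, which is skew in $x,y$.
\end{proof}

The following pointwise statement uses that the metric is positive definite.

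\begin{lemma}\label{lemma:cubic}
If $B_{w,Jw}=0$ for a vector $w\in E$, then $\beta_w=0$.
\end{lemma}
\begin{proof}
Put $L_z=R(w,z)$ and $M_z=R(Jw,z)$. The expressions $\sigma(L_xy,z)$ and $\sigma(M_xy,z)$ are totally symmetric, and \eqref{eq:real} gives
\[
M_z^*=L_{Jz},\qquad L_z^*=-M_{Jz},\qquad JL_xy=M_{Jx}Jy .
\]
Polarising the identity $\sigma(L_zz,M_zz)=0$ in four vectors $a,b,c,d$ gives a sum of six terms. Writing each of them in the form $\sigma(Uc,d)$, with $U$ an endomorphism, we obtain
\begin{equation}\label{eq:polar}
L_{M_ab}-M_{L_ab}+[L_a,M_b]+[L_b,M_a]=0 .
\end{equation}
We multiply \eqref{eq:polar} by $(M_{L_ab})^*=L_{M_{Ja}Jb}$, which is symmetric in $a,b$, take the trace, and sum over $a,b$.

Each of the two commutators contributes
\[
\sum_b\tr\Big(M_b\sum_a\big[L_{M_{Jb}Ja},L_a\big]\Big).
\]
For any $U\in\mathfrak{sp}(E,\sigma)$ the tensor $\sum_aUJa\otimes a$ is symmetric, because \eqref{eq:basis} gives $\sum_a\sigma(UJa,x)\sigma(a,y)=\sigma(Ux,y)$. Hence the inner sum vanishes.

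For the first term of \eqref{eq:polar}, put $\kappa(x,y)=\tr(L_xL_y)$. By \eqref{eq:basis}, its contribution is
\[
\sum_{a,b}\kappa(M_ab,M_{Ja}Jb)=\sum_{c,d}\kappa(c,d)\sum_{a,b}\sigma(M_{Jc}a,b)\,\sigma(M_{Jd}Ja,Jb).
\]
The inner sum equals
\[
\sum_a\sigma(M_{Jc}a,M_{Jd}Ja)=-\tr(M_{Jd}M_{Jc})=-\tr(L_d^*L_c^*)=-\overline{\kappa(c,d)} .
\]
Altogether we find
\[
\sum_{c,d}|\kappa(c,d)|^2+\sum_{a,b}|M_{L_ab}|^2=0 .
\]
Thus for $u=L_ab$ we have $L_{Ju}=M_u^*=0$, and so $|u|^2=\sigma(L_ab,Ju)=\sigma(L_{Ju}a,b)=0$. Therefore all the $L_ab$ vanish, which means that $\beta_w=0$.
\end{proof}

The irreducibility of $X$ enters through the next lemma, which is the computation of the Rozansky--Witten class of the theta graph in \cite{HS}.

\begin{lemma}\label{lemma:theta}
There are a constant $\lambda>0$ and a $(0,1)$-form $\psi$ on $X$ such that
\[
|\beta_x|^2=\lambda|x|^2+(\bar\partial\psi)(x,Jx)\qquad\text{for all }x\in E .
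\]
\end{lemma}
\begin{proof}
By the symmetry of $\Db\rho$, the map $x\mapsto\beta_x$ is a $\bar\partial$-closed $(0,1)$-form with values in $\Sym^3E^*$. Pairing it with itself by the parallel skew form that $\sigma$ induces on $\Sym^3E^*$, we get the $\bar\partial$-closed $(0,2)$-form
\[
\Theta(x,y)=\sum_{a,b,c}\rho(x,a,b,c)\,\rho(y,Ja,Jb,Jc).
\]
It satisfies $\Theta(x,Jx)=|\beta_x|^2$. Since $h^{0,2}(X)=1$, we can write $\Theta=\lambda\bar\sigma+\bar\partial\psi$. As $\bar\sigma$ is harmonic, $\lambda$ is a positive multiple of the $L^2$ product of $\Theta$ and $\bar\sigma$, hence of $\int_X\sum_a\Theta(a,Ja)=\int_X|\rho|^2$. This integral is positive, because a compact simply connected manifold of positive dimension is not flat.
\end{proof}

\subsection{Quaternionic directions}\label{sec:directions}
The form $\tau$ measures how far a complex subspace is from being quaternionic.

\begin{lemma}\label{lemma:rank}
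Let $U$ be a finite-dimensional $I$-invariant subspace of a quaternionic hermitian vector space. The largest $k$ such that $(\tau|_U)^k\neq0$ is
\[
\dim_\HH(U+JU)=\dim U-\dim_\HH(U\cap JU).
\]
\end{lemma}
\begin{proof}
The space $U+JU$ is quaternionic, so $\tau$ is a non-degenerate complex bilinear form on $(U+JU,J)$. The complex bilinear extension of $\tau|_U$ is its pullback under the natural surjection $U\otimes_\R\C\to(U+JU,J)$. Hence it has rank $2\dim_\HH(U+JU)$.
\end{proof}

Let $A=V/\Lambda$ be a complex torus and $f\colon A\to X$ a holomorphic map. We give $\cE=f^*E$ the induced connection and quaternionic structure. Each $x\in V$, seen as a constant vector field, defines a section $s_x=df(x)\in H^0(A,\cE)$.

\begin{defin}
The map $f$ is \textnormal{non-degenerate} if $x\mapsto s_x$ is injective. In this case we regard $V$ as a subspace of the quaternionic space $C^\infty(A,\cE)$, and we put
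\[
Q=V\cap JV,\qquad m(f)=\dim_\HH Q .
\]
\end{defin}

As in \cite{SV}, we study the classes pulled back from $X$ through their translation invariant representatives.

\begin{lemma}\label{lemma:directions}
The map $f$ is non-degenerate if and only if $[f^*\omega_I]$ is a K\"ahler class. In this case:
\begin{enumerate}
\item the largest $k$ such that $[f^*\tau]^k\ne0$ in $H^*(A,\C)$ is $\dim A-m(f)$;
\item for every $x\in Q$ the section $s_x$ is parallel, and $s_{Jx}=Js_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cohomology ring of $A$ is the ring of invariant forms, and a closed form is cohomologous to its average. The averages of $f^*\omega_I$ and $f^*\tau$ are the restrictions to $V$ of the forms $\omega_I$ and $\tau$ of the $L^2$ metric on $C^\infty(A,\cE)$. This gives the first assertion, and (1) follows from Lemma~\ref{lemma:rank}.

For $x\in Q$, the equality $s_{Jx}=Js_x$ is the definition of $Jx\in Q$. So $s_x$ and $Js_x$ are both holomorphic. Since $J$ is parallel and antilinear, $\nabla^{0,1}(Js_x)=0$ is equivalent to $\nabla^{1,0}s_x=0$.
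\end{proof}

\section{The bound on the dimension}

In this section we prove Theorem~\ref{thm:intro}. The main step is Theorem~\ref{thm:key}, which bounds $m(f)$ from above. In Section~\ref{sec:leaves} we set up a calculus along the foliation defined by $Q$. In Section~\ref{sec:small} we use it to prove Theorem~\ref{thm:key}.

Until Section~\ref{sec:consequences} we fix a non-degenerate map $f\colon A\to X$ and a point $p\in A$, and we write $m=m(f)$. We denote by $k(f,p)$ the quaternionic dimension of the quaternionic span of
\[
\{s(p): s\in H^0(A,\cE)\}\subset\cE_p ,
\]
and we put $r=n-k(f,p)$.

\subsection{Calculus along the leaves}\label{sec:leaves}
Let $T\subset A$ be the closure of the leaf $p+Q$. It is a translate of a real subtorus, and we give it the invariant probability measure. Each $x\in Q$ is a vector field on $T$. It therefore defines operators $D_x=\nabla_{x'}$ and $\Db_x=\nabla_{(Jx)''}$ on smooth sections of the tensor bundles of $\cE|_T$. We call a section \emph{leafwise parallel} if it is killed by all of them.

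For $x,y\in Q$ we write $R(x,y)$, $\beta_x$ and $B_{x,y}$ for the sections over $T$ obtained by inserting $s_x,s_y$. By Lemma~\ref{lemma:directions}, $df$ is quaternionic linear on $Q$ and the sections $s_x$ are parallel. Hence the curvature identities of $X$ and Lemma~\ref{lemma:jacobi} give
\begin{gather}
[D_x,D_y]=[\Db_x,\Db_y]=0,\qquad [D_x,\Db_y]=R(x,y)=R(y,x),\label{eq:comm}\\
D_x\beta_y=D_y\beta_x,\qquad \Db_x\beta_y=\Db_y\beta_x,\label{eq:bianchi}\\
6B_{x,y}=(D_x\Db_y-D_y\Db_x)f^*\rho.\label{eq:jacobi}
\end{gather}
The formal adjoints for the $L^2$ product on $T$ are $D_x^*=\Db_{Jx}$ and $\Db_x^*=-D_{Jx}$.

The next lemma is a leafwise version of the fact that holomorphic sections of hyperholomorphic bundles are parallel (compare \cite{VerBundles}). For a subspace $W\subset Q$, we write $D_W^ju=0$ if $D_{w_1}\cdots D_{w_j}u=0$ for all $w_1,\dots,w_j\in W$.

\begin{lemma}\label{lemma:bochner}
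Let $W\subset Q$ be a quaternionic subspace and $u$ a section of a tensor bundle of $\cE|_T$.
\begin{enumerate}
\item $D_Wu=0$ if and only if $\Db_Wu=0$.
\item If $D_W^ju=0$ for some $j\ge1$, then $D_Wu=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in W$ we have
\begin{align}
\|D_wu\|^2+\|D_{Jw}u\|^2&=\big\langle(\Db_{Jw}D_w-\Db_wD_{Jw})u,u\big\rangle,\label{eq:energy}\\
\|\Db_wu\|^2+\|\Db_{Jw}u\|^2&=\big\langle(D_w\Db_{Jw}-D_{Jw}\Db_w)u,u\big\rangle.\notag
\end{align}
The two operators on the right differ by $R(w,Jw)-R(Jw,w)=0$, which proves (1).

If $D_W^2u=0$, then $\Db_WD_wu=0$ by (1), so $\|D_wu\|^2=\langle\Db_{Jw}D_wu,u\rangle=0$. Now (2) follows by descending induction on $j$.
\end{proof}

In particular, for $s\in H^0(A,\cE)$ the sections $s|_T$ and $Js|_T$ are leafwise parallel. Hermitian products of such sections are constant along the dense leaf, hence on $T$. So these sections span a quaternionic subbundle $P\subset\cE|_T$ of rank $2k(f,p)$, which is killed by $R(x,y)$ for all $x,y\in Q$. Its orthogonal complement $N$ is a symplectic bundle of rank $2r$, preserved by the operators $D_x$ and $\Db_x$.

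Let $(e_i)$ be a complex basis of $Q$, with dual basis $(\theta^i)$ of $Q^*$. By \eqref{eq:comm}, the operator
\[
\delta=\sum_i\theta^i\wedge\Db_{e_i}
\]
makes $C^\infty(T,\Lambda^\bullet Q^*)$ and $C^\infty(T,\Lambda^\bullet Q^*\otimes\End N)$ into differential graded algebras. We denote by $\av(\varphi)\in\Lambda^\bullet Q^*$ the average over $T$ of a scalar form $\varphi$.

\begin{lemma}\label{lemma:average}
The average vanishes on $\delta$-exact forms and is multiplicative on $\delta$-closed forms.
\end{lemma}
\begin{proof}
The first assertion follows from the invariance of the measure. For the second, take $p$ as the origin of $T$. For each character $\chi$ of $T$ we have $\delta\chi=\chi\,\ell_\chi$, with $\ell_\chi\in Q^*$ and $\ell_{\chi^{-1}}=-\ell_\chi$. If $\ell_\chi=0$, then $\chi$ is holomorphic of modulus one on a dense leaf, so $\chi=1$.

Let $\varphi=\sum\chi\varphi_\chi$ and $\eta=\sum\chi\eta_\chi$ be the Fourier expansions of two closed forms. For $\chi\neq1$, the forms $\varphi_\chi$ and $\eta_{\chi^{-1}}$ are killed by the wedge product with $\ell_\chi\neq 0$. So both are divisible by $\ell_\chi$, and their product vanishes. Hence $\av(\varphi\wedge\eta)=\varphi_1\wedge\eta_1$.
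\end{proof}

\subsection{Curvature of small rank}\label{sec:small}
We now show that $r$ cannot be smaller than $m$.

\begin{defin}
A pair $(x,v)\in Q\times Q$ is \textnormal{uncoupled} if $R(x,v)=R(x,Jv)=0$ everywhere on $T$.
\end{defin}

By \eqref{eq:real}, if $(x,v)$ is uncoupled then so is $(Jx,Jv)$. The algebraic part of the next lemma is Witten's relation $S^{r+1}=0$ \cite[Section 3]{Wit}, of which we include a short proof.

\begin{lemma}\label{lemma:exist}
Assume $m>r$. Then for every $x\in Q$ there is a non-zero $v\in Q$ such that $(x,v)$ is uncoupled.
\end{lemma}
\begin{proof}
For $y\in Q$ consider the $\mathfrak{sp}(N)$-valued one-form $\alpha_y=R(y,\cdot)|_N$. It is $\delta$-closed by \eqref{eq:bianchi}. Applying $D_z$ to $\delta\alpha_y=0$ and using \eqref{eq:comm}, we get
\[
\alpha_y\alpha_z+\alpha_z\alpha_y=-\delta(D_z\alpha_y).
\]
So the cohomology classes of the $\alpha_y$ anticommute and have square zero. Put
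\[
\Gamma=\tfrac12(\alpha_x\alpha_{Jx}-\alpha_{Jx}\alpha_x),\qquad S=\tr\Gamma=\tr(\alpha_x\alpha_{Jx}).
\]
In cohomology $[\Gamma]=[\alpha_x][\alpha_{Jx}]$ has square zero. Therefore $\tr\Gamma^j$ is exact for $j\ge2$.

The entries of $\Gamma$ lie in the commutative ring of even forms. Moreover $\Gamma$ is self-adjoint for $\sigma$, because the $\alpha_y$ are skew-adjoint with odd entries. Hence $\sigma((1+t\Gamma)\cdot,\cdot)$ is a skew form on $N$. The quotient of its Pfaffian by that of $\sigma$ is a polynomial in $t$ of degree at most $r$, with constant term $1$ and square $\det(1+t\Gamma)$. It is therefore equal to
\[
\exp\Big(\frac12\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,t^j\tr\Gamma^j\Big),
\]
whose cohomology class is $\exp(t[S]/2)$. Thus $[S]^{r+1}=0$, and $\av(S)^{r+1}=0$ by Lemma~\ref{lemma:average}.

As $\dim Q=2m\ge2r+2$, the skew form $\av(S)$ has a non-zero vector $v$ in its kernel. Using \eqref{eq:real} we find
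\begin{align*}
0=\av(S)(v,Jv)&=\int_T\tr\big(R(x,v)R(Jx,Jv)-R(x,Jv)R(Jx,v)\big)\\
&=-\|R(x,v)\|^2-\|R(x,Jv)\|^2 .
\end{align*}
Here the traces on $N$ and on $\cE$ agree, since the operators vanish on $P$. So $(x,v)$ is uncoupled.
\end{proof}

\begin{lemma}\label{lemma:derivative}
If $(x,v)$ is uncoupled, then $D_x\beta_v=0$.
\end{lemma}
\begin{proof}
By assumption $D_x$ commutes with $\Db_v$ and $\Db_{Jv}$. Using both identities in \eqref{eq:bianchi}, we get
\[
(\Db_{Jv}D_v-\Db_vD_{Jv})\beta_x=\Db_{Jv}D_x\beta_v-\Db_vD_x\beta_{Jv}=D_x(\Db_{Jv}\beta_v-\Db_v\beta_{Jv})=0 .
\]
By \eqref{eq:energy} we conclude that $D_x\beta_v=D_v\beta_x=0$.
\end{proof}

The vector $v$ of Lemma~\ref{lemma:exist} depends on $x$. The next lemma produces one direction which works for all derivatives.

\begin{lemma}\label{lemma:parallel}
Assume $m>r$. Then there is a non-zero quaternionic subspace $W\subset Q$ such that $\beta_w$ is leafwise parallel for all $w\in W$.
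\end{lemma}
\begin{proof}
By \eqref{eq:comm} and \eqref{eq:bianchi}, the formula
\[
\Phi(y_1\cdots y_j)=D_{y_1}\cdots D_{y_{j-1}}\beta_{y_j}
\]
defines a linear map on $\bigoplus_{j\ge1}\Sym^jQ$. Let $\mathfrak a\subset\Sym^\bullet Q=\C[Q^*]$ be the ideal generated by the products $xv$ of uncoupled pairs. By Lemma~\ref{lemma:derivative}, $\Phi$ vanishes on $\mathfrak a$.

We claim that the zero set $\Xi\subset Q^*$ of $\mathfrak a$ does not span $Q^*$. Otherwise it contains a basis $\xi_1,\dots,\xi_{2m}$. Choose $x\in Q$ with $\xi_i(x)\ne0$ for all $i$, and let $v\ne0$ be given by Lemma~\ref{lemma:exist}. Then $\xi_i(x)\xi_i(v)=0$ for all $i$, so $v=0$, a contradiction.

Let $W\subset Q$ be the annihilator of $\Xi$, which is non-zero by the claim. The set of uncoupled pairs is invariant under $J$, so $\Xi$ is invariant under $\xi\mapsto\overline{\xi\circ J}$, and $W$ is quaternionic. By the Nullstellensatz, $\Sym^jW\subset\mathfrak a$ for some $j$. Thus $D_W^j\beta_y=0$ for every $y\in Q$, and Lemma~\ref{lemma:bochner}(2) gives $D_W\beta_y=0$. By \eqref{eq:bianchi} this says that $D_Q\beta_w=0$ for $w\in W$. We conclude by Lemma~\ref{lemma:bochner}(1).
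\end{proof}

\begin{thm}\label{thm:key}
For every non-degenerate holomorphic map $f\colon A\to X$ and every $p\in A$,
\[
m(f)+k(f,p)\le n .
\]
\end{thm}
\begin{proof}
Suppose that $m>r$, and take a non-zero vector $w$ in the subspace $W$ of Lemma~\ref{lemma:parallel}. The sections $\beta_w$ and $\beta_{Jw}$ are leafwise parallel, hence so is their Poisson bracket $B_{w,Jw}$. It is therefore orthogonal to the images of $D_w$ and $D_{Jw}$. By \eqref{eq:jacobi} it also lies in the sum of these images, so $B_{w,Jw}=0$. Lemma~\ref{lemma:cubic}, applied at every point of $T$, gives $\beta_w=0$.

On the other hand, we can evaluate the identity of Lemma~\ref{lemma:theta} on $s_w$ and integrate over $T$. Since $f$ is holomorphic, $f^*\bar\partial\psi$ restricts to a $\delta$-exact form, which has average zero. We obtain $\|\beta_w\|^2=\lambda\|s_w\|^2$. This is positive, because $s_w$ is a non-zero parallel section, and we have a contradiction.
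\end{proof}

\subsection{Consequences of the bound}\label{sec:consequences}
We first combine Theorem~\ref{thm:key} with Section~\ref{sec:directions}, allowing the torus to move in a family.

\begin{lemma}\label{lemma:product}
Let $Z$ be a compact complex manifold with $b_1(Z)=0$, and let $f\colon A\times Z\to X$ be a holomorphic map which is non-degenerate on some slice $A\times\{z\}$. If the restriction of $[f^*\tau]^l$ to the factor $Z$ is non-zero, then $\dim A+l\le n$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, $[f^*\tau]=\tau_A+\tau_Z$ with $\tau_A\in H^2(A,\C)$ and $\tau_Z\in H^2(Z,\C)$. The restrictions $f_z$ of $f$ to the slices $A\times\{z\}$ are homotopic. So by Lemma~\ref{lemma:directions} they are all non-degenerate, the number $m=m(f_z)$ does not depend on $z$, and $\tau_A^e\ne0$ for $e=\dim A-m$.

The class $[f^*\tau]^{e+l}$ is non-zero, since one of its K\"unneth components is a positive multiple of $\tau_A^e\tau_Z^l$. Hence the form $(f^*\tau)^{e+l}$ is non-zero at some point $(p,z)$. By Lemma~\ref{lemma:rank}, the image of $df_{(p,z)}$ spans a space of quaternionic dimension at least $e+l$. The tangent bundle of $A\times Z$ is trivial along $A\times\{z\}$, so every vector in this image is the value at $p$ of a holomorphic section of $f_z^*E$. Thus $k(f_z,p)\ge e+l$, and Theorem~\ref{thm:key} gives $\dim A+l=m+e+l\le n$.
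\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be an IHS manifold of dimension $2n$. Every holomorphic map $f\colon A\to X$ from a compact complex torus factors through a quotient torus of dimension at most $n$. In particular $\dim f(A)\le n$.
\end{thm}
\begin{proof}
The translations which leave $f$ invariant form a closed complex subgroup of $A$, whose Lie algebra is the kernel of $x\mapsto s_x$. The map induced by $f$ on the quotient torus is non-degenerate. We apply Lemma~\ref{lemma:product} to it, with $Z$ a point and $l=0$.
\end{proof}

\begin{cor}
Let $X$ be an IHS manifold of dimension $2n$ and $Y\subset X$ a compact submanifold.
\begin{enumerate}
\item If $Y$ is a coisotropic torus, then it is lagrangian.
\item If $Y$ is not uniruled, then $h^0(Y,T_Y)\le n$.
\item If $Y$ is projective with finite Albanese map, then its Kodaira dimension is at least $\dim Y-n$.
\end{enumerate}
\end{cor}
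\begin{proof}
A coisotropic submanifold of dimension at most $n$ is lagrangian, which gives (1). In (2), the group $\operatorname{Aut}^0(Y)$ is a compact torus of dimension $h^0(Y,T_Y)$ acting with finite stabilisers \cite{Fuj}, and we apply Theorem~\ref{thm:main} to an orbit. In (3), a finite \'etale cover of $Y$ is the product of an abelian variety and a variety whose dimension is the Kodaira dimension of $Y$ \cite[Theorem 13]{Kaw}. We apply Theorem~\ref{thm:main} to the first factor.
\end{proof}

Let now $Y\subset X$ be an irreducible trianalytic subvariety. Its normalisation is a compact hyperk\"ahler manifold immersed in $X$ \cite{VerHyper}. By the decomposition theorem \cite{Bea}, a finite \'etale cover of it is a hyperk\"ahler product $A\times Z$, with $A$ a torus and $Z$ simply connected. We call $A$ the \emph{flat factor} of $Y$.

\begin{cor}\label{cor:trianalytic}
The flat factor of a trianalytic subvariety $Y$ of an IHS manifold satisfies $\dim A\le\codim Y$. In particular, every component $Y$ of the fixed locus of a finite group of symplectic automorphisms satisfies $h^{1,0}(Y)\le\codim Y$.
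\end{cor}
\begin{proof}
Write $\dim Z=2l$. The form $\tau$ is holomorphic symplectic on $(Z,J)$, so $[\tau]^l\ne0$ on $Z$. Lemma~\ref{lemma:product} gives $\dim A+l\le n$, that is, $\dim A\le 2n-\dim A-2l=\codim Y$. A fixed component of a finite symplectic group is smooth, and it is trianalytic for the hyperk\"ahler metric in an invariant K\"ahler class.
\end{proof}

Finally, we consider arbitrary manifolds with vanishing first Chern class.

\begin{cor}\label{cor:ktrivial}
Let $X$ be an IHS manifold of dimension $2n$. Let $Y$ be a compact K\"ahler manifold with $c_1(Y)=0$ in $H^2(Y,\R)$, and let $f\colon Y\to X$ be a holomorphic map which is generically finite onto its image. If $\dim Y>n$, then the Beauville--Bogomolov decomposition of $Y$ has an IHS factor whose general slice is mapped onto an absolutely trianalytic subvariety of $X$.
\end{cor}
\begin{proof}
After a finite \'etale cover, $Y=A\times Z$ with $Z=\prod_iY_i\times\prod_jC_j$. Here the $Y_i$ are IHS manifolds, and the $C_j$ are simply connected with $h^{2,0}=0$. We identify each factor with its slice through a point at which $df$ is injective, and we denote by $f_i$ the restriction of $f$ to $Y_i$. Let $q$ and $q_i$ be the Beauville--Bogomolov--Fujiki forms of $X$ and $Y_i$.

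Take any hyperk\"ahler metric on $X$, with K\"ahler class $\omega$. Since $\dim A+\dim Z>n$, Lemma~\ref{lemma:product} shows that the top power of $[f^*\tau]$ vanishes on $Z$. Hence its top power vanishes on one of the factors of $Z$. On $C_j$ we have $f^*\sigma=0$, so $f^*\tau=if^*\omega_I$, whose top power has non-zero integral. By the Fujiki relation it follows that $q_i(f_i^*\tau)=0$ for some $i$. Classes of type $(1,1)$ are orthogonal to those of types $(2,0)$ and $(0,2)$, so this means
\begin{equation}\label{eq:wirtinger}
q_i(f_i^*\omega_I)=q_i(f_i^*\omega_K).
\end{equation}

The number $\mu_i=q_i(f_i^*\sigma,f_i^*\bar\sigma)/q(\sigma,\bar\sigma)$ does not depend on the metric. As $q(\omega_K)=q(\omega_I)$, equation \eqref{eq:wirtinger} is the quadratic equation $q_i(f_i^*\omega)=\mu_i\,q(\omega)$ in the class $\omega$. The K\"ahler cone is open in $H^{1,1}(X,\R)$ and is covered by the solution sets of these finitely many equations. Hence one of them holds identically.

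For this index $i$ and every metric, the Fujiki relation gives
\[
\int_{Y_i}f_i^*\omega_K^{\dim Y_i}=\int_{Y_i}f_i^*\omega_I^{\dim Y_i}.
\]
We conclude as in \cite{VerTri}. By Wirtinger's inequality the first integrand is pointwise at most the second, so they are equal. Equality forces the tangent spaces of $f(Y_i)$ to be invariant under $K$. So $f(Y_i)$ is trianalytic for every hyperk\"ahler metric on $X$.
\end{proof}

\end{document}
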